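\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Extremal Horizons, Non-Abelian Gauge Fields, and Killing Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
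\keywords{Near-horizon geometries, gauged supergravity, Killing spinors}

\begin{abstract}
We classify the compact supersymmetric horizons with decomposable Killing
spinor in five-dimensional $\SO(6)$ gauged supergravity with fifteen gauge
fields and twenty scalars. This is the algebraic type of the $1/16$-BPS
supercharge of $\AdS_5\times S^5$. No symmetry of the horizon is assumed. We
prove that the charged scalars and the non-abelian gauge fields vanish, so that
the horizon is locally one of the known horizons of the $\U(1)^3$ theory. We
show that on a black hole a decay condition at infinity forces the spinor to be
decomposable.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Reducing the metric and the five-form of type IIB supergravity on $S^5$ leads
to a theory in dimension five whose fields form a tuple $(M^5,g,\cE,D,T)$ (see
\cite{CLPST}). Here $g$ is a Lorentzian metric, $\cE$ is an oriented Euclidean
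bundle of rank six, $D$ is a metric connection in $\cE$ with curvature $F$, and
$T$ is a positive symmetric endomorphism of $\cE$ with $\det T=1$. We normalize
the gauge coupling to one and put
\[
f=T^{-1/2}FT^{-1/2},\quad T^{-1/2}\circ D\circ T^{1/2}=\cD+P,\quad
W=\tfrac16\tr T,\quad U=\tr T^2-\tfrac12(\tr T)^2 ,
\]
where $\cD$ is a metric connection and $P=\frac12T^{-1/2}(DT)T^{-1/2}$ is
symmetric and trace free. Of the field equations we need only the Einstein
equation
\[
\Ric_{\mu\nu}=\tr(P_\mu P_\nu)+\tfrac14\sum_{i,j}\Big(f_{ij,\mu\rho}\,f_{ij,\nu}{}^{\rho}
-\tfrac16\,g_{\mu\nu}\,f_{ij,\rho\sigma}f_{ij}{}^{\rho\sigma}\Big)+\tfrac13\,U g_{\mu\nu}.
\]
Let $\Sigma$ be the spinor bundle of $M^5$ and $S^\pm$ the half-spinor bundles
of $\cE$; only the products $\Sigma\otimes S^\pm$ have to exist globally. We
write $\tau(u)$ for Clifford multiplication by $u\in\cE$,
$\rho(a)=\frac14\sum a_{ij}\tau_i\tau_j$ for the spin representation of
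$\mathfrak{so}(6)$, and $\ff=-2\rho(f)$. In both Clifford algebras spacelike
unit vectors have square $+1$. A \emph{Killing spinor} is a section $\eps$ of
$\Sigma\otimes S^+$ such that
\begin{gather}
\cD_V\eps+\tfrac12W\,V\cdot\eps+\tfrac1{24}\,(3\,\ff\cdot V-V\cdot\ff)\cdot\eps=0,\label{grav}\\
\sum_j\big(P_{ij}+\tfrac12f_{ij}-T_{ij}\big)\cdot\tau_j\eps=\tau_i\chi,\qquad
\chi:=-\big(W+\tfrac16\ff\big)\cdot\eps .\label{gaug}
\end{gather}
These are the supersymmetry variations of maximal gauged supergravity
\cite{GRW,PPN}, restricted to the fields above. Every term is determined by
$\mathrm{Spin}(6)$-equivariance up to a factor, and the factors can be read off
from the \emph{$\U(1)^3$ theory}. The latter is the special case in which $\cE$
is the sum of three parallel plane bundles and $T$ is a scalar on each of them.

The known smooth supersymmetric black holes in $\AdS_5\times S^5$ solve the
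$\U(1)^3$ theory (see \cite{GR,KLR}). Counting their microstates raises the
question whether there are others. In particular, Kunduri and Lucietti asked
for black holes carrying the remaining scalars or non-abelian gauge fields (see
\cite{KL}, Section 1, question 2). A supersymmetric horizon is extremal, and
the first step towards an answer is the classification of near-horizon
geometries. In minimal supergravity this was done in \cite{KLR2} in the
presence of two rotational symmetries, and Grover, Gutowski, Papadopoulos and
Sabra removed that assumption \cite{GGPS,GGS}. The horizons of the $\U(1)^3$
theory with two rotational symmetries were found in \cite{KL}. For abelian
vector multiplets Kayani proved the enhancement of supersymmetry \cite{K1}, and
recently he obtained the second rotational Killing field as well as a
non-existence theorem for ring horizons with non-constant scalars \cite{K2}. In
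all these papers the gauge group is abelian and the scalars are neutral. Black
holes with charged scalars have been studied perturbatively and numerically
under strong symmetry assumptions (see \cite{BMP,MS,DMS}).

Here we solve the classification problem with all fifteen gauge fields and all
twenty scalars present, and without any symmetry of the horizon. We consider
Killing spinors that are \emph{decomposable} on the horizon, i.e., pointwise
products of an element of $\Sigma$ and an element of $S^+$. This is the
algebraic type of the $1/16$-BPS supercharge. Such a spinor defines an almost
contact metric structure on the horizon and a complex structure $J$ in $\cE$.
At first neither $T$ nor $D$ is compatible with $J$. We find a function that
decreases along the flow of the almost contact structure and conclude that $T$
commutes with $J$. The Bianchi identity then makes $J$ parallel. Next we
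construct a parallel endomorphism of $\cE$ which determines $T$ and reduces the
curvature to an abelian subalgebra. After this the equations can be integrated:
the horizon is locally homogeneous, or it belongs to the toric family of
\cite{KL}. In the last section we prove that the Killing spinor of a black hole
is decomposable as soon as a certain quadratic expression in it decays at
infinity. Thus the question of Kunduri and Lucietti has a negative answer for
the smooth $1/16$-BPS horizons of this theory. We make no assertion about hair
that vanishes on the horizon, about singular horizons, or about the fields of
maximal supergravity that come from the IIB axio-dilaton and three-forms.

\section{Near-horizon geometries with Killing spinors}\noindent
Let $(N^3,\gamma)$ be a closed, connected Riemannian manifold. A
\emph{near-horizon geometry} over $N^3$ is a solution on $\R^2\times N^3$ of
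the form
\[
g=2\,dv\,\big(dr+rh-\tfrac12r^2q\,dv\big)+\gamma,\qquad D=D^N+r\,\Phi\,dv ,
\]
where the $1$-form $h$, the function $q$ and the data $\cE,D^N,\Phi,T$ are
smooth and defined on $N^3$. As in \cite{GR,KL}, we speak of a
\emph{supersymmetric horizon} if there is a Killing spinor whose Dirac current
$j(\eps)$ equals $\partial_v$. We identify vectors and $1$-forms on $N^3$.

The Killing spinor equations split along the two null directions in the usual
way (see \cite{GGP,GGPS}). Put $e^+=dv$ and $e^-=dr+rh-\frac12r^2q\,dv$, and
let $e^a$ be an orthonormal coframe of $\gamma$. Up to a multiple of $r^2e^+$
in $\Omega_{+a}$, the connection forms $\Omega_{AB}=g(e_A,\nabla e_B)$ are
\begin{gather*}
\Omega_{+-}=\tfrac12h-rq\,e^+,\qquad \Omega_{-a}=-\tfrac12h_ae^+,\\
\Omega_{+a}=-\tfrac12h_ae^-+\tfrac12r\,dh_{ab}\,e^b,\qquad
\Omega_{ab}=\Omega^\gamma_{ab}-\tfrac12r\,dh_{ab}\,e^+ .
\end{gather*}
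We write $\eps=(\alpha,\beta)$ with $\alpha,\beta\in\C^2\otimes S^+$ and use
the representation
\[
e_a\cdot\eps=(\sigma_a\alpha,-\sigma_a\beta),\qquad e_+\cdot\eps=(2\beta,0),\qquad
e_-\cdot\eps=(0,\alpha).
\]
The $\sigma_a$ are the Pauli matrices, $\sigma(V)=\sum V_a\sigma_a$, and $N^3$
is oriented by $\sigma_1\sigma_2\sigma_3=i$. The Dirac current is the causal
vector
\[
j(\eps)=|\alpha|^2e_+-2|\beta|^2e_--2\sum_a\mathrm{Re}\langle\alpha,\sigma_a\beta\rangle\,e_a .
\]
The field strength has the form $f=E\,e^-\wedge e^++r\,L\wedge e^++*B$ with
\[
E=T^{-1/2}\Phi\,T^{-1/2},\qquad L=T^{-1/2}(D\Phi-h\Phi)\,T^{-1/2}.
\]
Set $\EE=-2\rho(E)$, $\BB_a=-2\rho(B_a)$, $\BB=\sum\sigma_a\BB_a$ and
$\LL=-2\sum\sigma_a\rho(L_a)$. Then
\[
\ff\cdot(\alpha,\beta)=\big((\EE+i\BB)\alpha,\ (-\EE+i\BB)\beta-r\LL\alpha\big).
\]
The condition $j(\eps)=\partial_v$ gives $|\alpha|=1$, and $\beta=0$ at $r=0$.
Equation \eqref{grav} for $V=e_-$ says that
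\[
\partial_r\alpha=0,\qquad \beta=r\,\Theta\alpha,\qquad
\Theta:=\tfrac14\sigma(h)-\tfrac12W+\tfrac16\EE-\tfrac i{12}\BB .
\]
For $V=e_+$ and $r=0$ it says that $\partial_v\alpha=0$. We retain three more
components: \eqref{grav} for $V=e_a$ at $r=0$, equation \eqref{gaug} at $r=0$,
and the term of order $r$ in the first component of \eqref{grav} for $V=e_+$.

\begin{prop}
On a supersymmetric horizon $\alpha$ is a spinor field of length one on $N^3$,
and for all $u\in\cE$ it satisfies
\begin{gather}
\cD_a\alpha=\Big(\tfrac14h_a-\tfrac i{12}\BB_a-\big(\tfrac12W+\tfrac1{12}\EE\big)\sigma_a
-\tfrac16\sum_{b,c}\epsilon_{abc}\BB_b\sigma_c\Big)\alpha,\label{a1}\\
\sum_a\sigma_a\big(\tau(P_au)-\tfrac i2\tau(B_au)\big)\alpha-\tau\big(\tfrac12Eu+Tu\big)\alpha
=\tau(u)\chi,\label{a2}\\
\Big(\tfrac12q-\tfrac i4\sigma(\curl h)+\rho(\hat\Phi)+\tfrac1{12}\LL
+\big(\tfrac12\sigma(h)+W+\tfrac13\EE+\tfrac i6\BB\big)\Theta\Big)\alpha=0,\label{a3}
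\end{gather}
where $\hat\Phi$ is the skew-symmetric part of $T^{-1/2}\Phi\,T^{1/2}$.
\end{prop}

\section{Decomposable spinors and the reduction to $\U(3)$}\noindent
We call a supersymmetric horizon \emph{decomposable} if at every point
$\alpha=\eta\otimes\psi$ with unit spinors $\eta\in\C^2$ and $\psi\in S^+$.
Locally the factors can be chosen smooth. The formulas
\[
\sigma(Z)\eta=-\eta,\qquad \tau(Ju)\psi=i\,\tau(u)\psi
\]
define a unit vector field $Z$ on $N^3$ and an orthogonal complex structure $J$
in $\cE$. Any endomorphism $a$ of $\cE$ splits into a part $a'$ commuting with
$J$ and a part $a''$ anticommuting with $J$. For skew-symmetric $a$ we put
$a_0=-\frac16\tr(Ja)$. The endomorphism $\rho(J)$ has the eigenvalue
$-\frac{3i}2$ on $\psi$ and $\frac i2$ on $\psi^\perp$. Hence
\[
-2\rho(a')\psi=3i\,a_0\,\psi,\qquad \rho(Ja'')\psi=i\,\rho(a'')\psi ,
\]
and $a''\mapsto\rho(a'')\psi$ is an isomorphism onto $\psi^\perp$. We
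abbreviate
\[
\Delta:=E_0,\qquad p:=h+3WZ .
\]
The component of \eqref{a1} in $\C^2\otimes\psi$ reads, for some real $1$-form
$A$,
\[
\nabla_V\eta=\Big(iA(V)+\tfrac14(h+B_0)(V)-\big(\tfrac12W+\tfrac i4\Delta\big)\sigma(V)
-\tfrac i2\sigma(V\times B_0)\Big)\eta .
\]
Differentiating $|\eta|^2=1$ and $Z_a=-\langle\eta,\sigma_a\eta\rangle$ we get
$B_0=-h-2WZ$ and
\begin{equation}\label{Z}
\nabla_VZ=\tfrac12\Delta\,V\times Z+(p\times V)\times Z .
\end{equation}
Now choose a positive frame with $e_3=-Z$ and put $\eta_1=\sigma_1\eta$, so
that $\sigma_2\eta=i\eta_1$. The component of \eqref{a1} in
$\eta_1\otimes\psi^\perp$ contains no derivative. For $a=1$ and $a=3$ it gives
\[
E''=2JB_3'',\qquad B_2''=JB_1'' .
\]
We turn to \eqref{a2}. The map $u\mapsto\tau(u)\psi$ identifies $(\cE,J)$ with
the annihilator of $\psi$ in $S^-=(S^+)^*$. The left side of \eqref{a2} takes
values in this hyperplane for every $u$, and therefore
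$\chi\in\C^2\otimes\psi$. Comparing the coefficients of $\eta$ and $\eta_1$ we
see that both endomorphisms
\[
P_3-\tfrac12JB_3-\tfrac12E-T,\qquad \big(P_1-\tfrac12JB_1\big)+J\big(P_2-\tfrac12JB_2\big)
\]
lie in $\R\,\mathrm{Id}\oplus\R J$. We separate the commuting and the
anticommuting, the symmetric and the skew-symmetric parts. The result is
\[
P_3''=T'',\qquad E''=-JB_3'',\qquad E'=\Delta J,\qquad
P'-\tfrac12JB'+Z\,T'=-\tfrac12h\,\mathrm{Id},
\]
where the last factor is found by taking the trace. The two formulas for $E''$
force $E''=B_3''=0$. The component of \eqref{a1} in $\eta\otimes\psi^\perp$ then
becomes $(\cD\psi)^\perp=\frac12\rho(JB'')\psi$, which means that
$\cD J=[\frac12JB'',J]=B''$. We have obtained

\begin{prop}\label{alg}
On a decomposable supersymmetric horizon equation \eqref{Z} holds, and
\[
E=\Delta J,\quad B'=-J\,(2P'+h+2Z\,T'),\quad B''=\cD J,\quad \cD_ZJ=0,\quad P''(Z)=-T'' .
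\]
\end{prop}

\noindent
The twelve scalars $T''$ and the six gauge fields $DJ$ obstruct the reduction
of the solution to $\U(3)$. Compactness removes both of them.

\begin{thm}\label{U3}
On a decomposable supersymmetric horizon $T$ commutes with $J$, and $DJ=0$.
\end{thm}

\begin{proof}
The endomorphism $T'=\frac12(T+J^{-1}TJ)$ is the mean of two positive
endomorphisms of determinant one. Since $\log\det$ is strictly concave, we have
$\det T'\ge1$, with equality exactly where $T''=0$. The bilinear form
$\langle T\cdot,\cdot\rangle$ is parallel for $\cD+P$, i.e., $\cD T=PT+TP$.
Because $\cD_ZJ=0$ and $P''(Z)=-T''$, this implies
\[
\cD_ZT'=P'(Z)\,T'+T'P'(Z)-2\,(T'')^2 .
\]
As $P'$ is trace free, we arrive at
\[
Z(\log\det T')=-2\tr\big(T''\,(T')^{-1}\,T''\big).
\]
At a maximum point of $\det T'$ the left side vanishes. Thus $T''=0$ at this
point, and the maximum equals one. It follows that $T''=0$ everywhere.

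Now $J$ commutes with $T^{1/2}$, and so
$T^{-1/2}(DJ)\,T^{1/2}=\cD J+[P,J]$. The commutator $[P,J]$ is symmetric. Taking
skew-symmetric parts and using $B''=\cD J$ we find
\[
T^{1/2}B''\,T^{1/2}=\tfrac12\big((DJ)\,T+T\,(DJ)\big).
\]
The Bianchi identity on $N^3$ states that $T^{1/2}B\,T^{1/2}$ is divergence
free with respect to $D$. Moreover, $DJ$ is skew-symmetric and anticommutes
with $J$. An integration by parts gives
\[
0=\int_{N^3}\sum_a\tr\big(D_aJ\;T^{1/2}B_aT^{1/2}\big)
=-\int_{N^3}\sum_a\big|(D_aJ)\,T^{1/2}\big|^2 .\qedhere
\]
\end{proof}

\noindent
From here on $\cE$ is a Hermitian bundle of rank three with a unitary
connection. We write $i$ for $J$, and $X$ for $T$ regarded as a Hermitian
endomorphism. Traces involving $X$ are complex traces, so that
\[
\det X=1,\qquad W=\tfrac13\tr X,\qquad U=2\tr X^2-18W^2 .
\]
By Proposition \ref{alg} we have $\Phi=i\Delta X$ and $F|_{N^3}=i*b$, where
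\begin{equation}\label{b}
b=-DX-h\,X-2Z\,X^2,\qquad \dv b=0 .
\end{equation}
It remains to evaluate \eqref{a3}. On $\C^2\otimes\psi$ the operators occurring
there are
\[
\EE=3i\Delta,\quad i\BB=3\sigma(h+2WZ),\quad \LL=3i\,\sigma(d\Delta-\Delta h),\quad
\rho(\hat\Phi)=-\tfrac{3i}2W\Delta .
\]
In particular $\Theta\alpha=\frac i2\Delta\alpha$, and \eqref{a3} turns into
\[
\big(2(q-\Delta^2)+i\,\sigma(d\Delta+\Delta h+6W\Delta Z-\curl h)\big)\eta=0 .
\]
The operator in brackets is a quaternion, so it vanishes:
\begin{equation}\label{h}
q=\Delta^2,\qquad \curl h=\nabla\Delta+\Delta h+6W\Delta Z .
\end{equation}
On Hermitian endomorphisms we use the inner product
$Q(a_1,a_2)=\frac12\tr(X^{-1}a_1X^{-1}a_2)$. Norms and inner products of forms
with Hermitian values refer to $Q$ and $\gamma$. Denote by $\nabla^s$ the
symmetrized covariant derivative. At $r=0$ the Ricci tensor of $g$ restricts on
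$N^3$ to $\Ric^\gamma+\nabla^sh-\frac12h\otimes h$, and the Einstein equation
yields
\begin{equation}\label{Ric}
\Ric^\gamma=\tfrac12h\otimes h-\nabla^sh+Q(DX,DX)-Q(b,b)
+\big(\tfrac23|b|^2+\tfrac12\Delta^2+\tfrac13U\big)\gamma .
\end{equation}

\begin{rem}
For diagonal fields, \eqref{Z}, \eqref{b} and \eqref{h} are the formulas (46),
(44) and (35) of \cite{KL}. This confirms the normalization of \eqref{grav} and
\eqref{gaug}.
\end{rem}

\begin{exa}
The hairy black holes of \cite{BMP,MS,DMS} live in the model of \cite{LLPV}.
There $\cE$ is the sum of three parallel oriented planes, and $T$ has the
eigenvalues $X^Ie^{\pm\phi_I}$ on the $I$-th plane. The Killing spinors of this
model are decomposable, and $J$ is the rotation by a right angle in each plane.
By Theorem \ref{U3} the three charged scalars $\phi_I$ vanish on every smooth
supersymmetric horizon, whatever its symmetry.
\end{exa}

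\section{Killing vector fields on the horizon}\noindent
We shall use the following fact: for any vector field $w$ on a closed,
connected Riemannian manifold, the solutions of $\dv(\nabla u+uw)=0$ are the
multiples of one positive function (see \cite{Gau,DL}). Following Dunajski and
Lucietti \cite{DL}, we choose $\Gamma>0$ such that
\[
K:=\Gamma h+\nabla\Gamma
\]
is divergence free. They proved that $K$ is a Killing field in the vacuum case,
and their theorem was extended to various matter fields in \cite{CKL,Col}. We
derive the integral formula needed here directly from
\eqref{Z}--\eqref{Ric}. Put
\[
G:=\nabla\log\Gamma,\qquad \varphi:=\Gamma\Delta,\qquad
\omega:=\Gamma\curl h=\curl K-K\times h,\qquad \omega_\pm:=\omega\pm\Delta K .
\]
Equations \eqref{Z} and \eqref{h} imply
\begin{gather*}
\dv Z=2\,p\cdot Z,\qquad \curl(\Gamma Z)=K\times Z-\varphi Z,\\
\omega_+=\nabla\varphi+2\varphi p,\qquad \omega_-=\nabla\varphi-2\varphi G+6W\varphi Z .
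\end{gather*}
Furthermore, $Q(X,X)=\frac32$, $Q(X,X^2)=\frac32W$, $Q(DX,X)=0$ and
$Q(DX,X^2)=\frac32dW$. The identity $\tr(X^{-1}\dv b)=0$ and the expansion of
$|b|^2$ now give
\begin{equation}\label{tr}
|DX|^2=-\tfrac32\dv(h+2WZ)-3Z(W),\qquad |h|^2-\dv h=\tfrac23\big(|b|^2-U\big).
\end{equation}

\begin{prop}\label{rig}
On a decomposable supersymmetric horizon $K$ is a Killing vector field, and
\[
D_KX=0,\qquad K\times b=D(\varphi X).
\]
\end{prop}

\begin{proof}
By \eqref{Ric} and the second equation in \eqref{tr},
\[
\Ric^\gamma(K,K)=|D_KX|^2+|K\times b|^2+\tfrac12\Delta^2|K|^2-\tfrac12|K\times h|^2
-K\cdot\nabla_Kh+\tfrac12|K|^2\dv h .
\]
Since $\dv K=0$ and $\nabla_KK=\curl K\times K+\frac12\nabla|K|^2$, the last
two terms have the same integral as $\curl K\cdot(K\times h)$. We insert this
into Yano's formula $\int|\nabla^sK|^2=\int\frac12|\curl K|^2-\Ric^\gamma(K,K)$
and obtain
\[
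\int|\nabla^sK|^2+|D_KX|^2+|K\times b|^2=\tfrac12\int\omega_+\cdot\omega_- .
\]
On the other hand, \eqref{b} gives
\[
\langle K\times b,D(\varphi X)\rangle
=-\tfrac32\nabla\varphi\cdot(K\times h)-3\,\nabla(W\varphi)\cdot(K\times Z).
\]
Up to curls, $K\times h$ equals $-\omega$ and $K\times Z$ equals $\varphi Z$.
This proves the first of the next two formulas. The second follows from
$|D(\varphi X)|^2=\frac32|\nabla\varphi|^2+\varphi^2|DX|^2$ and \eqref{tr}:
\begin{align*}
\int\langle K\times b,D(\varphi X)\rangle&=\int\tfrac32\,\omega\cdot\nabla\varphi-3\varphi\,Z(W\varphi),\\
\int|D(\varphi X)|^2&=\int\tfrac32\,\omega_+\cdot\nabla\varphi-3\varphi\,Z(W\varphi).
\end{align*}
We combine the three integrals and use $\dv(\varphi Z)=Z\cdot\omega_+$:
\begin{align*}
\int|\nabla^sK|^2+|D_KX|^2&+|K\times b-D(\varphi X)|^2\\
&=\int\tfrac12\,\omega_+\cdot\omega_--\tfrac32\,\omega_-\cdot\nabla\varphi-3W\varphi\,Z\cdot\omega_+\\
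&=\int\Delta K\cdot(2\nabla\varphi-\varphi G)-\omega\cdot(\nabla\varphi+\varphi G)\\
&=\int K(\varphi^2/\Gamma)-\curl h\cdot\nabla(\Gamma\varphi)\ =\ 0 .\qedhere
\end{align*}
\end{proof}

\begin{prop}
The flow of $K$ preserves $\Gamma$, $\Delta$, $h$ and $Z$.
\end{prop}

\begin{proof}
Let $\cL_K$ be the Lie derivative coupled to $D$. Since $K$ and $b$ are
divergence free, Proposition \ref{rig} gives
\[
\cL_Kb=-\curl(K\times b)=i\varphi\,[X,b],\qquad
\cL_KDX=i\,[b\times K,X]=i\varphi\,[X,DX].
\]
Thus $K$ acts on $X$, $DX$ and $b$ by one infinitesimal gauge transformation.
Consequently it preserves $W$, $U$, $|DX|^2$, $|b|^2$ and
$h+2WZ=-\frac13\tr(X^{-1}b)$. The trace of \eqref{Ric} together with \eqref{tr}
shows that it also preserves $\dv h-3\Delta^2$. Moreover $K(\varphi)=0$,
because $D_K(\varphi X)=K\cdot(K\times b)=0$. For $u:=K(\log\Gamma)$ we have
$\cL_Kh=-\nabla u-uK/\Gamma$ and $K(\Delta^2)=-2u\Delta^2$, hence
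\[
\dv(\nabla u+uK/\Gamma)=6\Delta^2u,\qquad \int u=0 .
\]
If $\Delta\equiv0$, then $u$ is a multiple of a positive function and therefore
vanishes. Otherwise the adjoint operator $\nabla^2-\Gamma^{-1}K-6\Delta^2$ is
injective by the strong maximum principle. Its index is zero, so again $u=0$.
Hence $\Gamma$, $\Delta$ and $h$ are invariant. Since $W>0$, the same is true
of $Z$.
\end{proof}

\noindent
The invariance of $Z$ produces two first integrals. Multiplying
$K\times b=D(\varphi X)$ by $X^{-1}$ and taking the trace we get
\begin{equation}\label{phi}
\nabla\varphi=K\times(G-2WZ).
\end{equation}
Put $Y:=\nabla\varphi+\varphi G=\Gamma^{-1}\nabla(\Gamma\varphi)$. From
$\curl K=G\times K+\omega_-+\Delta K$ and \eqref{phi} it follows that
\begin{equation}\label{curlK}
\curl K=\Delta K+2\,p\times K+6W\varphi Z-2Y .
\end{equation}
The equation $\nabla_KZ=\nabla_ZK=\frac12\curl K\times Z$ is therefore
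equivalent to $Y\times Z=0$. On an open set where $Y\neq0$ the field $Z$ would
be proportional to a gradient. Then $\Delta=-Z\cdot\curl Z$ would vanish there,
and $Y$ with it. Thus $Y=0$. Using $K\cdot G=0$ and \eqref{phi} we also compute
\[
\nabla|K|^2=K\times\curl K=|K|^2G-3\varphi\nabla\varphi=(|K|^2+3\varphi^2)\,G .
\]
Hence there are constants $\Delta_0$ and $C\ge0$ with
\begin{equation}\label{int}
\Gamma^2\Delta=\Delta_0,\qquad |K|^2+\varphi^2=C^2\Gamma .
\end{equation}
In fact $C>0$, since $K\equiv0$ would imply $\dv(\Gamma^2Z)=6W\Gamma^2>0$.

The second Killing field is given by the formula that Grover, Gutowski and
Sabra \cite{GGS} found in the minimal theory (for abelian vector multiplets
compare \cite{K2}).

\begin{prop}
On a decomposable supersymmetric horizon
\[
\xi:=\varphi Z+Z\times K=-\curl(\Gamma Z)
\]
is a Killing vector field commuting with $K$.
\end{prop}

\begin{proof}
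The fields commute because $K$ preserves $\gamma$, $\varphi$ and $Z$. From
\eqref{Z} and $\nabla_VK=\frac12\curl K\times V$ we obtain
$V\cdot\nabla_V\xi=s\,|V|^2+(Z\cdot V)(m\cdot V)$, where $s$ is a function and
\[
m=\nabla\varphi-\varphi p+\tfrac12\Delta K-p\times K+\tfrac12\curl K .
\]
By \eqref{curlK} and $Y=0$ we have $m=\Delta K-\varphi(h+G)=0$. Finally
$3s=\dv\xi=0$, since $\xi$ is a curl.
\end{proof}

\section{The abelian reduction and the classification}\noindent
We introduce the functions $\kappa:=K\cdot Z$ and $x:=-2\Gamma\kappa/C^2$.
Cartan's formula for $\cL_K(\Gamma Z)=0$ and \eqref{int} give
\begin{equation}\label{x}
\nabla x=\frac2{C^2}\,K\times\xi=2\Gamma Z-\frac2{C^2}\,(\kappa K+\varphi\,\xi),
\qquad K\times(\nabla x-2\Gamma Z)=-\varphi\,\nabla x .
\end{equation}

\begin{thm}\label{nohair}
On a decomposable supersymmetric horizon there exists a $D$-parallel Hermitian
endomorphism $c$ of $\cE$ such that
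\[
X=\Gamma\,(x+c)^{-1},\qquad \Gamma^3=\det(x+c).
\]
Both $X$ and the curvature $F$ act as scalars on each eigenbundle of $c$. In
particular, the near-horizon geometry is locally gauge equivalent to a solution
of the $\U(1)^3$ theory.
\end{thm}

\begin{proof}
Put $H=\Gamma X^{-1}$. By \eqref{b} and $\varphi=\Delta_0/\Gamma$,
\[
\Gamma X^{-1}bX^{-1}=DH-2\Gamma Z-K\,X^{-1},\qquad
\Gamma X^{-1}D(\varphi X)X^{-1}=-\varphi\,DH .
\]
Proposition \ref{rig} thus yields $K\times(DH-2\Gamma Z)=-\varphi\,DH$. We
subtract \eqref{x} and find for $c:=H-x$ the equations
\[
K\times Dc=-\varphi\,Dc,\qquad D_Kc=0 .
\]
The two sides of the first equation are orthogonal, so each of them is zero.
Therefore $(|K|^2+\varphi^2)|Dc|^2=0$, and $Dc=0$ by \eqref{int}. Now $X$, $DX$,
$\Phi$ and $b$ are scalar on the parallel eigenbundles of $c$. A unitary
connection with scalar curvature form has, locally, a unitary frame in which
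its connection form is scalar. In such frames all fields are diagonal.
\end{proof}

\noindent
Suppose first that $x$ is constant. Then $\Gamma$, $\Delta$, $\kappa$ and $W$
are constant and $X$ is parallel. Since $0=Z\cdot(K\times\xi)=|K|^2-\kappa^2$,
the field $h$ is a constant multiple of $Z$. Integrating $\dv Z=2p\cdot Z$ we
get $p=0$. Equations \eqref{Z}, \eqref{b} and \eqref{Ric} reduce to
\[
\nabla_VZ=\tfrac12\Delta\,V\times Z,\qquad b=(3WX-2X^2)\,Z,\qquad
\Ric^\gamma=\big(\tfrac12\Delta^2+\lambda\big)\gamma-\lambda\,Z\otimes Z
\]
with $\lambda:=2\tr X^2-(\tr X)^2$. So $Z$ is a Killing field of length one,
and its local orbit space has constant curvature $\Delta^2+\lambda$.

Suppose next that $x$ is not constant and has the range $[x_-,x_+]$. We know
the products
\[
|K|^2=C^2\Gamma-\varphi^2,\qquad K\cdot\xi=\varphi\kappa,\qquad |\xi|^2=C^2\Gamma-\kappa^2 ,
\]
and by \eqref{x} they determine
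\[
|\nabla x|^2=\frac{4\,\cP(x)}{\Gamma},\qquad
\cP(x):=\det(x+c)-\frac{C^2x^2}4-\frac{\Delta_0^2}{C^2}\,.
\]
The monic cubic $\cP$ vanishes at $x_\pm$ and is non-negative between them, so
its third root satisfies $x_3\ge x_+$. Where $x_-<x<x_+$, the fields
$\nabla x/|\nabla x|^2$, $K$ and $2\xi/C^2$ commute and are independent. Hence
they are the coordinate fields of local coordinates $(x,y,z)$, and the formulas
above determine $\gamma$, $Z$ and $b$ in these coordinates.

The flows of $K$ and $\xi$ generate a dense subgroup of a torus of isometries.
This torus preserves $x$, so it has dimension two. Its singular orbits are the
two circles $x=x_\pm$, and $N^3$ is the union of two solid tori. On these
circles $K=\kappa Z$ and $\xi=\varphi Z$, so the isotropy algebras are spanned
by $2\Delta_0K+C^2x_\pm\,\xi$. If $\Delta_0\ne0$ they are different, and $N^3$
is a sphere or a lens space.

The case $\Delta_0=0$ is excluded by a conical singularity, as in \cite{KL}.
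Indeed, $\xi$ then vanishes on both circles. Its flow has only one period, so it
rotates the two normal planes with the same speed. We have
$|\xi|^2=C^2\cP/\Gamma^2$, and $4\Gamma^3=C^2x^2$ at $x_\pm$. The two speeds
are therefore
\[
\lim_{x\to x_\pm}\big|\nabla|\xi|\big|=\frac{2\,|\cP'(x_\pm)|}{|x_\pm|}
=2\,(x_+-x_-)\,\frac{x_3-x_\pm}{|x_\pm|}\,.
\]
Since $x+c$ is positive, $\Gamma$ increases with $x$, and $|x_-|<|x_+|$. The
speed at $x_-$ is thus strictly the larger one, a contradiction. This completes
the proof of the classification.

\begin{thm}\label{main}
Let $N^3$ be a closed, connected, decomposable supersymmetric horizon of the
$\SO(6)$ theory. Then $\cE$ has a parallel complex structure, $T=X$ is
Hermitian, $q=\Delta^2$, $\Phi=i\Delta X$, and one of the following cases
occurs.
\begin{enumerate}
\item $X$ is parallel, $\Delta$ is constant, and $Z$ is a unit Killing field
with
\[
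dZ=-\Delta*Z,\qquad h=-(\tr X)\,Z,\qquad F|_{N^3}=i\,X(\tr X-2X)*Z .
\]
The transversal metric has constant curvature $\Delta^2+2\tr X^2-(\tr X)^2$.
For $\Delta\neq0$ the horizon is homothetic to a Sasakian space form, and for
$\Delta=0$ it is locally the product of a line and a surface.
\item $N^3$ is a sphere or a lens space with an isometric action of a
$2$-torus. There are constants $C>0$, $\Delta_0\ne0$ and a parallel Hermitian
endomorphism $c$ such that, away from two circles and with
$\Gamma^3=\det(x+c)$ and $\theta=\Delta_0\,dy+x\,dz$,
\begin{gather*}
\gamma=\frac{\Gamma\,dx^2}{4\,\cP(x)}+\Gamma\Big(C^2dy^2+\frac{4\,dz^2}{C^2}\Big)
-\frac{\theta^2}{\Gamma^2},\qquad h=\frac{\gamma(\partial_y,\cdot)-d\Gamma}{\Gamma},\\
\Delta=\frac{\Delta_0}{\Gamma^2},\qquad X=\Gamma\,(x+c)^{-1},\qquad
F|_{N^3}=i\,d\big((x+c)^{-1}\theta\big).
\end{gather*}
\end{enumerate}
\end{thm}

\begin{rem}
Reversing $J$ and the orientation changes the sign of $\Delta$. Up to this sign
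and a translation of $x$, the two cases are the solutions in Section 3.3.1 and
in formulas (6)--(9) of \cite{KL}. That paper identifies the spherical ones
with the near-horizon limits of the black holes of \cite{GR,KLR}. If $N^3$ is
diffeomorphic to $S^1\times S^2$, then we are in the first case with
$\Delta=0$, and the space-time is locally $\AdS_3\times S^2$.
\end{rem}

\begin{rem}
The condition on the algebraic type cannot be omitted. The solution
$\AdS_2\times H^3$ of Nieder and Oz \cite{NO} has compact hyperbolic horizons
and gauge group $\mathrm{SU}(2)$. Its spinor $\alpha$ has rank two.
\end{rem}

\section{The algebraic type of the spinor on a black hole}\noindent
Now let $\eps$ be a Killing spinor of an arbitrary solution. The symplectic
form of $\Sigma$ and the duality between $S^+$ and $S^-$ give a complex
bilinear pairing $(\,,\,)$. For an endomorphism $A$ we write
$[A]_i:=(\eps,\tau_iA\eps)$, and we put
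\[
S:=[1],\qquad w_\mu:=[e_\mu],\qquad n:=T^{-1/2}S .
\]
The pair $(S,w)$ consists of the components of $\eps\otimes\eps$ in
$\Lambda^2\Sigma\otimes\Lambda^2S^+$, so it vanishes exactly where $\eps$ is
decomposable. By the symmetry of the pairing, $(\eps,\tau_i\,\vartheta\cdot\eps)=0$
for forms $\vartheta$ of degree two or three, and
$(\eps,\tau_i\tau_j\tau_k\,\vartheta\cdot\eps)=0$ for distinct $i,j,k$ and
degree zero or one. Equation \eqref{grav} gives
\[
\cD_\mu S=-Ww_\mu-\tfrac16[e_\mu\wedge\ff]-\tfrac13f_{\mu\nu}w^\nu,\qquad
\cD^\mu w_\mu=-5WS+\tfrac16[\ff].
\]
Pairing \eqref{gaug} with $e_\mu\cdot\eps$ and with $\eps$ we get
\[
P_\mu S+\tfrac13f_{\mu\nu}w^\nu-Tw_\mu=-Ww_\mu-\tfrac16[e_\mu\wedge\ff],\qquad
P^\mu w_\mu-TS=-WS-\tfrac16[\ff].
\]
Hence $(\cD-P)S=-Tw$ and $(\cD+P)^\mu w_\mu=(T-\tr T)S$. In terms of the gauge
connection these equations are
\begin{equation}\label{n}
Dn=-T^{1/2}w,\qquad D^\mu D_\mu n=T^{1/2}(\tr T-T)\,S .
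\end{equation}
In particular, $\eps$ is decomposable on an open set if and only if $n=0$
there. The decay of $n$ therefore expresses that $\eps$ approaches a
decomposable Killing spinor of $\AdS_5$.

\begin{thm}
Let $\eps$ be a Killing spinor whose Dirac current generates a flow preserving
the solution and $\eps$ up to gauge transformations. Let $M_0$ be a connected,
open, invariant region whose boundary is a non-empty horizon on which $j(\eps)$
is null. Suppose that $n$ tends to zero at infinity, in the sense that for each
$\delta>0$ the subset $\{|n|\ge\delta\}$ of $\overline{M_0}$ is swept out by
the orbits through a compact set. Then $\eps$ is decomposable on
$\overline{M_0}$.
\end{thm}

\begin{proof}
Choose at a point an orthonormal eigenbasis of $T$ with eigenvalues $T_i$. By
\eqref{n},
\[
\tfrac12\,\square|n|^2=\sum_iT_i\Big(g(w_i,\overline{w}_i)+\sum_{j\ne i}|S_j|^2\Big).
\]
Regard $\eps$ as a $4\times4$ matrix. Up to constants, $\sum_jS_j^2$ and
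$S_i^2-g(w_i,w_i)$ are the Pfaffians of the skew-symmetric matrices obtained by
contracting $\eps\otimes\eps$ with the symplectic form of $\Sigma$ and with the
form $(\cdot,\tau_i\cdot)$ on $S^+$. Hence both are multiples of $\det\eps$. If
$\eps$ identifies the two symplectic structures, then $w_i=0$, $S_i\neq0$ and
$S_j=0$ for $j\ne i$, so the two multiples agree. We obtain
\[
g(w_i,w_i)+\sum_{j\ne i}S_j^2=0 ,
\]
which is the familiar Fierz identity for Weyl spinors in dimension ten. The
real and the imaginary part of $(w_i,(S_j)_{j\ne i})$ are thus orthogonal
vectors of equal norm in $\R^{1,9}$. They cannot both be timelike, and it
follows that $\square|n|^2\ge0$.

Where $j(\eps)$ is not timelike we may choose a frame in which it is
proportional to $e_+$. Then $\beta=0$, and $S=0$ because the symplectic form of
$\Sigma$ pairs $\alpha$ with $\beta$. So $n$ vanishes on the horizon, and on
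the set $\{n\ne0\}$ the operator $\square$ is elliptic on invariant functions.
If $n\not\equiv0$, then $|n|^2$ attains a positive maximum in $M_0$. By the
strong maximum principle it is constant, which contradicts its boundary values.
Hence $n=0$, and $w=0$ by \eqref{n}.
\end{proof}

\noindent
The near-horizon limit does not change the spinor $\alpha$ on a cross-section
of the horizon. Consequently, every near-horizon geometry with compact
cross-section arising from such a black hole appears in Theorem \ref{main}.

\end{document}
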